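\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}

\newcommand{\ra}{\rightarrow}
\newcommand{\thra}{\twoheadrightarrow}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\spe}{\mathrm{sp}}

\begin{document}

\title{A relative Shafarevich theorem for $p$-nilpotent kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y\ra X$ be a Galois \'etale cover of proper smooth curves in characteristic $p$, with group $H$, and let $G$ be an extension of $H$ by a finite group $N$. For $N$ a $p$-group, Borne determined when $Y\ra X$ is dominated by an \'etale $G$-cover. We answer this question, and count the covers, whenever $N$ has a normal $p$-complement. We then prove that no criterion based on the same invariants exists for a larger class of kernels closed under subgroups and products.
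\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main statement}

Fix an algebraically closed field $k$ of characteristic $p>0$ and a Galois \'etale cover $Y\ra X$ of proper smooth connected curves over $k$, with group $H$. We assume that $X$ has genus $g\geq 1$. Every finite extension $G$ of $H$ defines an embedding problem
\begin{equation}\label{E}\tag{E}
\vcenter{\xymatrix{ &&& \pi_1(X) \ar@{->>}[d]^{\alpha}\ar@{-->}[dl] \\
1 \ar[r] & N \ar[r] & G \ar[r]^{q} & H \ar[r] & 1 .}}
\end{equation}
When $N$ is a $p$-group, N.~Borne \cite[Theorem 1.1]{Bo} expressed the existence of a strong (that is, surjective) solution by inequalities on the Hasse--Witt coefficients $\delta_{Y,V}$ of the cover. A.~Pacheco \cite[\S 2]{Pa} asked how far such methods can go. He pointed out that, for other kernels, one can no longer rely on the cohomological dimension being at most $1$.

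We solve \eqref{E} when $N$ is \emph{$p$-nilpotent}, which means that $N$ has a normal subgroup of order prime to $p$ and of index a power of $p$. This class contains all nilpotent groups and all groups of order prime to $p$, solvable or not. The group $H$ remains arbitrary.

One more invariant is needed. Let
$$\Pi_g=\langle a_1,b_1,\dots,a_g,b_g \mid [a_1,b_1]\cdots[a_g,b_g]\rangle .$$
For a finite group $\Gamma$, let $M(\Gamma)=H_2(\Gamma,\Z[1/p])$ be the prime-to-$p$ part of the Schur multiplier. A homomorphism $f:\Pi_g\ra\Gamma$ sends the fundamental class of the surface to an element $c(f)\in M(\Gamma)$. In the same way, the cover $Y\ra X$ has a \emph{Schur class} $c_Y\in M(H)$ (see \S\ref{def}).

\begin{thm}\label{main}
Assume that $N$ is $p$-nilpotent. Then \eqref{E} has a strong solution if and only if the following two conditions hold.
\begin{itemize}
\item[(K)] For every simple $k[H]$-module $V$,
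$$\dim_k H^1(G,V)-\dim_k H^1(H,V)\leq\delta_{Y,V}.$$
\item[(S)] There is an epimorphism $f:\Pi_g\thra G$ with $c(q\circ f)=c_Y$.
\end{itemize}
If $g\geq\log_2\#G$, condition {\rm (S)} is equivalent to $c_Y\in q_*M(G)$. In every genus, the number of strong solutions is an explicit function of $q$, $g$, $c_Y$ and the $\delta_{Y,V}$.
\end{thm}

The counting formula is Proposition \ref{count}. Condition (S) is a finite condition on generating systems of $G$. It may be replaced by the strong solvability of the problem obtained by lifting $Y\ra X$ to characteristic $0$.

For $H=1$ the theorem reads as follows. \emph{A $p$-nilpotent group is a quotient of $\pi_1(X)$ if and only if it is a quotient of $\Pi_g$ and its Sylow $p$-subgroup is generated by $\gamma_X$ elements}, where $\gamma_X$ is the $p$-rank of $X$. This yields a presentation of the maximal pro-$p$-nilpotent quotient of $\pi_1(X)$ (Corollary \ref{pres}).

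One would like a criterion of this type for all kernels. The next theorem shows that there is none, and that the failure occurs as soon as one leaves the class of $p$-nilpotent groups.

\begin{thm}\label{sharp}
Let $N$ be any finite group which is not $p$-nilpotent, and let $g\geq2$. There are ordinary curves $X$ and $X'$ of genus $g$ over $k$ such that
$$\#\Hom(\pi_1(X),N)<\#\Hom(\pi_1(X'),N).$$
Moreover, some subgroup of a finite power of $N$ is a quotient of $\pi_1(X')$ and not of $\pi_1(X)$.
\end{thm}

For $H=1$ the two curves have the same invariants. So let $\mathcal C$ be a class of finite groups closed under subgroups and finite products. Then \emph{the strong solvability of the problems \eqref{E} with kernel in $\mathcal C$ is determined by $q$, $g$, $c_Y$ and the $\delta_{Y,V}$ if and only if all groups in $\mathcal C$ are $p$-nilpotent}.

Arbitrary kernels can still be treated when $H$ is a $p$-group and the curve is general among those of its $p$-rank.

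\begin{thm}\label{general}
Let $q:G\thra H$ be an epimorphism from any finite group onto a $p$-group. Let $g\geq\max(2,\log_2\#G)$ and $0\leq\gamma\leq g$. For $X$ in a dense open subset of the moduli space of curves of genus $g$ and $p$-rank $\gamma$, and for every $\alpha$, the problem \eqref{E} has a strong solution if and only if {\rm (K)} holds, that is, if and only if $\dim_{\F_p}\Hom(G,\F_p)\leq\gamma$.
\end{thm}

We now describe the sources of these results.

Theorem \ref{main} contains the theorem of Shafarevich on $p$-groups and that of Grothendieck on groups of order prime to $p$. It also contains the theorem of Pacheco and Stevenson \cite{PS} and its extension by Borne, who calls (K) the \emph{Kani inequalities}. Hasse--Witt coefficients of ramified covers were studied by Stalder \cite{Sta}.

Our proof divides the kernel into a $p$-part and a prime-to-$p$ part. The difficulty is that the solvability of the second problem might depend on the solution chosen for the first. We show that it does not, by combining Turaev's formula for the number of lifts of a surface group homomorphism \cite{Tu1,Tu2} with the counting method of Gasch\"utz \cite{Ga1,Ga2}. In large genus, the role of the class $c(f)$ is well known in topology \cite{Li,DT}.

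That the genus and the $p$-rank do not determine $\pi_1(X)$ goes back to Katsurada \cite{Ka} and Nakajima \cite{Na}. Theorem \ref{sharp} rests on the existence, for all $g\geq2$ and all primes $\ell\neq p$, of an ordinary curve with a non-ordinary cyclic \'etale cover of degree $\ell$. For $\ell=2$ and $p\geq5$ such curves were found by Ozman and Pries \cite{OP}. Our degenerations of cyclic covers are in the spirit of Bouw \cite{Bw}. Theorem \ref{general} applies the idea of building covers on a degenerate curve, used by Stevenson \cite{St}, to degenerations provided by Achter and Pries \cite{AP}.

In the last subsection we use Raynaud's theta divisor \cite{Ra} to prove that, for $p\geq 5$, the criterion of Theorem \ref{main} also holds for the single kernel $\F_p\rtimes\F_p^*$. Some closure hypothesis on $\mathcal C$ is therefore needed above. We do not determine all such individual kernels. We also do not know whether, for fixed $G$ and large $g$, Theorem \ref{general} holds for every curve.

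\section{Hasse--Witt coefficients and the Schur class}

\subsection{Notations}

\subsubsection{Curves}
Curves are proper and connected, and smooth unless called nodal or stable. We write $\pi=\pi_1(X)$. Recall that ${\rm cd}_p\,\pi\leq1$, and that the maximal pro-$p$ quotient of $\pi$ is free of rank $\gamma_X$ (see \cite{PS}).

A nodal curve $C$ is \emph{ordinary} if the Frobenius is bijective on $H^1(C,\mathcal O_C)$. This holds if and only if the components of its normalization are ordinary, and it is an open condition in families.

\subsubsection{Representation theory}\label{rep}
An $H$-module is viewed as a module over every group mapping to $H$. We write $h^i$ for $\dim_kH^i$, and $Z^1$ for the group of $1$-cocycles.

Let $A$ be a simple $\F_p[H]$-module. Its endomorphism ring is a finite field $E_A$, whose order we denote by $e_A$. For each embedding $E_A\ra k$, the $k[H]$-module $V=k\otimes_{E_A}A$ is simple, and we write $V|A$. Every simple $k[H]$-module arises in this way. For any profinite group $\Gamma$ mapping to $H$ we have $h^1(\Gamma,V)=\dim_{E_A}H^1(\Gamma,A)$.

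\subsubsection{Profinite groups}
Homomorphisms and cochains on profinite groups are continuous. A $p'$-group is a finite group of order prime to $p$. Since ${\rm cd}_p\,\pi\leq1$, a homomorphism from $\pi$ to a finite group lifts through any finite extension whose kernel is a $p$-group \cite[I, \S3.4]{Se}.

\subsection{Definition}\label{def}

Let $H^0(Y,\Omega_Y)^s$ be the span of the regular differentials fixed by the Cartier operator. The Hasse--Witt coefficients are defined in \cite{Bo} by the decomposition
$$H^0(Y,\Omega_Y)^s\simeq\Omega^2k\oplus\bigoplus_V P(V)^{\oplus\delta_{Y,V}}.$$
Here $V$ runs over the simple $k[H]$-modules, $P(V)$ is the projective cover of $V$, and $\Omega^2k$ is the second syzygy in a minimal projective resolution of $k$. We only use the following description, which is implicit in \cite{Bo}.

\begin{lem}\label{delta}
We have $\delta_{Y,V}=h^1(\pi,V)-h^1(H,V)$.
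\end{lem}

\begin{proof}
By Artin--Schreier theory and Serre duality, $k\otimes H^1(Y,\F_p)$ is dual to $H^0(Y,\Omega_Y)^s$. As $H^2(\pi,V)=0$, the inflation-restriction sequence is
$$0\ra H^1(H,V)\ra H^1(\pi,V)\ra\Hom_{k[H]}(H^0(Y,\Omega_Y)^s,V)\ra H^2(H,V)\ra0 .$$
Minimality of the resolution gives $\Hom_{k[H]}(\Omega^2k,V)\simeq H^2(H,V)$. The third term therefore has dimension $h^2(H,V)+\delta_{Y,V}$.
\end{proof}

In particular $\delta_{Y,V}$ is the same for all $V|A$. We denote this value by $\delta_A$.

\begin{thm}[Grothendieck]\label{groth}
There is an epimorphism $\spe:\widehat\Pi_g\thra\pi$ such that, for every open subgroup $U\subset\pi$, the map $\spe^{-1}(U)\ra U$ induces an isomorphism on maximal prime-to-$p$ quotients.
\end{thm}

This is the specialization map of a lift of $X$ to characteristic $0$. The assertion on $U$ is \cite[X, 3.9]{SGA}, applied to the corresponding \'etale cover of the lift. We fix such a map, and also write $\spe$ for its restriction to $\Pi_g$.

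\begin{defi}
The \emph{Schur class} of $Y\ra X$ is $c_Y=c(\alpha\circ\spe)\in M(H)$.
\end{defi}

\begin{rem}
All our statements hold for any choice of $\spe$. For $n$ prime to $p$, pairing with $c_Y$ is the pullback $H^2(H,\Z/n)\ra H^2(X,\Z/n)\simeq\Z/n$. So the choice matters only through this last identification.
\end{rem}

\subsection{Behaviour under prime-to-$p$ extension: statement}

Consider an exact sequence of finite groups
$$1\ra Q\ra G\ra\bar G\ra1$$
where $Q$ is a $p'$-group. Let ${\rm Irr}(Q)^G$ be the set of $G$-invariant irreducible complex characters of $Q$. By Clifford theory, a representation affording $\chi\in{\rm Irr}(Q)^G$ extends to a map $\rho:G\ra{\rm GL}_{\chi(1)}(\mathbb C)$ such that
$$\rho(xy)=\zeta(\bar x,\bar y)\rho(x)\rho(y)$$
for a normalized $2$-cocycle $\zeta$ on $\bar G$. Its class
$$\zeta_\chi\in H^2(\bar G,\mathbb C^*)=\Hom(H_2(\bar G,\Z),\mathbb C^*)$$
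depends only on $\chi$.

The function $x\mapsto(\det\rho(x))^{\#Q}$ factors through $\bar G$. Taking determinants, we see that the order of $\zeta_\chi$ divides $\chi(1)\cdot\#Q$, which is prime to $p$. Hence $\zeta_\chi$ is a character of $M(\bar G)$.

\begin{defi}
For $c\in M(\bar G)$, put
$$w(G,Q;c)=(\#Q)^{2g-1}\sum_{\chi\in{\rm Irr}(Q)^G}\chi(1)^{2-2g}\,\zeta_\chi(c),$$
$$\nu(G,Q;c)=\sum_{G_1}\mu(G_1,G)\,w(G_1,G_1\cap Q;c).$$
Here $G_1$ runs over the subgroups of $G$ which map onto $\bar G$, and $\mu$ is the M\"obius function of the lattice of subgroups of $G$.
\end{defi}

\begin{prop}\label{prime}
(i) Every epimorphism $\bar f:\Pi_g\thra\bar G$ has exactly $\nu(G,Q;c(\bar f))$ surjective lifts to $G$.

(ii) Every epimorphism $\bar\beta:\pi\thra\bar G$ has exactly $\nu(G,Q;c(\bar\beta\circ\spe))$ surjective lifts to $G$.
\end{prop}

\subsection{Behaviour under prime-to-$p$ extension: proof}

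\subsubsection{Algebraic part}
We use the following result, stated in \cite[Theorem 1.1]{Tu1} and proved in \cite{Tu2}.

\begin{thm}[Turaev]
For $g\geq 1$, an epimorphism $\bar f:\Pi_g\thra\bar G$ has exactly $w(G,Q;c(\bar f))$ lifts to $G$, surjective or not.
\end{thm}

For a subgroup $G_1$ mapping onto $\bar G$, let $n(G_1)$ be the number of lifts of $\bar f$ with image $G_1$. The image of any lift maps onto $\bar G$. Turaev's theorem for $G_1\thra\bar G$ thus gives
$$w(G_1,G_1\cap Q;c(\bar f))=\sum_{G_2\subset G_1,\ G_2Q=G}n(G_2).$$
M\"obius inversion proves (i).

\subsubsection{Geometric part}
Let $f$ be a lift of $\bar\beta\circ\spe$, extended by continuity to $\widehat\Pi_g$, and let $U=\ker\bar\beta$. Then $f$ maps $\spe^{-1}(U)$ into the $p'$-group $Q$. By Theorem \ref{groth} it kills $\ker(\spe)$. So $f=\beta\circ\spe$ for a unique lift $\beta$ of $\bar\beta$, and $\beta$ has the same image as $f$. The surjective lifts of $\bar\beta$ and of $\bar\beta\circ\spe$ are therefore in bijection, and (ii) follows from (i). \qed

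\section{Extension of covers}

In this section $N$ is $p$-nilpotent. Its normal $p$-complement $Q$ is characteristic in $N$, hence normal in $G$. We put $\bar G=G/Q$ and $P=N/Q$, so that $\bar G$ is an extension of $H$ by the $p$-group $P$.

\subsection{Reduction lemma}

\begin{lem}\label{red}
(i) The map $M(\bar G)\ra M(H)$ is an isomorphism.

(ii) For every simple $k[H]$-module $V$ we have $h^1(G,V)=h^1(\bar G,V)$.
\end{lem}

\begin{proof}
We have $H_i(P,\Z[1/p])=0$ and $H^i(Q,V)=0$ for $i>0$. Both assertions follow from the Hochschild--Serre spectral sequence.
\end{proof}

We denote by $\bar c_Y$ the element of $M(\bar G)$ above $c_Y$.

\subsection{The $p$-part}

Let $A_1,\dots,A_n$ be the factors of a $\bar G$-chief series of $P$. A normal $p$-subgroup acts trivially on a simple module in characteristic $p$, so the $A_i$ are simple $\F_p[H]$-modules. For any simple $\F_p[H]$-module $A$, put
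$$s_A=\dim_{E_A}H^1(\bar G,A)-\dim_{E_A}H^1(H,A).$$
By Lemma \ref{red} and \S\ref{rep}, condition (K) says that $s_A\leq\delta_A$ for all $A$. Here is a quantitative form of Borne's theorem.

\begin{prop}\label{ppart}
The number of surjective lifts of $\alpha$ to $\bar G$ is
$$\nu_p=\prod_{i=1}^n\Bigl(\#Z^1(H,A_i)\cdot e_{A_i}^{\delta_{A_i}}\Bigr)\cdot\prod_A\ \prod_{j=0}^{s_A-1}\bigl(1-e_A^{\,j-\delta_A}\bigr).$$
In particular, it is non-zero if and only if {\rm (K)} holds.
\end{prop}

\begin{proof}
We argue by induction on $n$, the case $n=0$ being trivial. Let $A\subset P$ be the smallest non-trivial term of the chief series. Put $G'=\bar G/A$, and let $s'_B$ be the integers attached to $G'$.

Let $\beta':\pi\thra G'$ be a surjective lift of $\alpha$. It has lifts to $\bar G$, and they form a torsor under $Z^1(\pi,A)$. By Lemma \ref{delta} their number is $\#Z^1(H,A)\cdot e_A^{\delta_A}$. As $A$ is simple, the image of a non-surjective lift is a complement of $A$. So the non-surjective lifts correspond bijectively to the sections of $\bar G\ra G'$.

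For each simple $\F_p[H]$-module $B$ we have an exact sequence
$$0\ra H^1(G',B)\ra H^1(\bar G,B)\ra\Hom_{G'}(A,B)\ra H^2(G',B).$$
Up to sign, the last arrow sends $u$ to the image under $u$ of the class of the extension $\bar G\ra G'$.

If this extension does not split, the arrow is injective, since a non-zero $u$ is an isomorphism. Then $s_B=s'_B$ for all $B$, and all lifts of $\beta'$ are surjective.

If it splits, the arrow is zero. Then $s_A=s'_A+1$ and the other $s_B$ are unchanged. There are $\#Z^1(G',A)=\#Z^1(H,A)\cdot e_A^{s'_A}$ sections, so the proportion of surjective lifts is $1-e_A^{s'_A-\delta_A}$.

In both cases the formula for $\bar G$ follows from the formula for $G'$.
\end{proof}

\subsection{End of the proof}

\subsubsection{The number of solutions}

\begin{prop}\label{count}
The problem \eqref{E} has exactly $\nu_p\cdot\nu(G,Q;\bar c_Y)$ strong solutions.
\end{prop}

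\begin{proof}
Let $\bar\beta$ be any of the $\nu_p$ surjective lifts of $\alpha$ to $\bar G$. The class $c(\bar\beta\circ\spe)$ lies above $c_Y$, so it equals $\bar c_Y$ by Lemma \ref{red}. Now apply Proposition \ref{prime}\,(ii).
\end{proof}

\subsubsection{The criterion}
Let $\beta$ be a strong solution. Then $\nu_p\neq0$, which is (K), and $f=\beta\circ\spe$ satisfies (S).

Conversely, assume (K) and (S). Then $\nu_p\neq0$. Let $f$ be as in (S), and let $\bar f:\Pi_g\thra\bar G$ be its reduction. Lemma \ref{red} gives $c(\bar f)=\bar c_Y$. Since $f$ is a surjective lift of $\bar f$, Proposition \ref{prime}\,(i) shows that $\nu(G,Q;\bar c_Y)\neq0$. By Proposition \ref{count}, a strong solution exists.

\subsubsection{Large genus}
Condition (S) clearly implies $c_Y\in q_*M(G)$. The next lemma gives the converse for $g\geq\log_2\#G$, and completes the proof of Theorem \ref{main}.

\begin{lem}
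For each prime $\ell$ dividing $\#G$, let $d_\ell$ be the minimal number of generators of a Sylow $\ell$-subgroup $G_\ell$. If $g\geq\sum d_\ell$, and in particular if $g\geq\log_2\#G$, every class in $H_2(G,\Z)$ is the image of the fundamental class under an epimorphism $\Pi_g\thra G$.
\end{lem}

\begin{proof}
Write $G_\ell=F/R$, with $F$ free on $x_1,\dots,x_d$ and $d=d_\ell$. Hopf's formula gives $H_2(G_\ell,\Z)=(R\cap[F,F])/[F,R]$. The group $F/[F,R]$ is nilpotent and generated by the $x_i$. So every element of its commutator subgroup has the form $[y_1,x_1]\cdots[y_d,x_d]$, by \cite[Lemma 1.23]{DDMS}. Hence every class in $H_2(G_\ell,\Z)$ comes from an epimorphism $\Pi_d\thra G_\ell$.

By transfer, $H_2(G,\Z)$ is the sum of the images of the $H_2(G_\ell,\Z)$. Decompose the given class accordingly, concatenate the corresponding $2d_\ell$-tuples, and complete with copies of $1$. The resulting homomorphism $\Pi_g\ra G$ has the required class. It is surjective because the $G_\ell$ generate $G$.
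\end{proof}

\begin{rems}\
\begin{enumerate}
\item If $N$ is a $p$-group, then $\nu(G,Q;\bar c_Y)=1$. So (K) alone is sufficient, as in \cite{Bo}.
\item The existence of a surjective lift of $\alpha\circ\spe$ to $G$ is necessary for a strong solution, and it implies (S). This justifies the formulation by lifting to characteristic $0$.
\item Condition (S) is not implied by (K), however large the genus. Let $\ell\neq p$ be prime, $G$ non-abelian of order $\ell^3$, and $H=(\Z/\ell)^2$. Then (K) always holds and $q_*M(G)=0$. But $c_Y\in M(H)\simeq\Z/\ell$ is the cup product of the two characters defining $Y$, which can be non-zero.
\end{enumerate}
\end{rems}

\subsection{The maximal pro-$p$-nilpotent quotient}

For $0\leq\gamma\leq g$, let $\Pi_{g,\gamma}$ be the inverse limit of the finite $p$-nilpotent quotients of $\Pi_g$ in which $a_{\gamma+1},\dots,a_g$ and $b_1,\dots,b_g$ have order prime to $p$.

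\begin{cor}\label{pres}
The maximal pro-$p$-nilpotent quotient of $\pi_1(X)$ is isomorphic to $\Pi_{g,\gamma_X}$.
\end{cor}

\begin{proof}
Put $\gamma=\gamma_X$. Both groups are finitely generated, so it suffices to show that they have the same finite quotients \cite[\S3.2]{RZ}. A finite quotient of $\Pi_{g,\gamma}$ satisfies (K) and (S) with $H=1$, hence is a quotient of $\pi$.

Conversely, let $G$ be a finite $p$-nilpotent quotient of $\pi$. The $p$-group $\bar G$ has generators $x_1,\dots,x_\gamma$. Define $\bar f:\Pi_g\thra\bar G$ by sending $a_i$ to $x_i$ for $i\leq\gamma$, and the other generators to $1$. We have $M(\bar G)=0$, and $\nu(G,Q;0)\neq0$ by Proposition \ref{count}. So $\bar f$ has a surjective lift to $G$. This lift sends $a_{\gamma+1},\dots,a_g,b_1,\dots,b_g$ into $Q$, and therefore factors through $\Pi_{g,\gamma}$.
\end{proof}

\section{Kernels which are not $p$-nilpotent}

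\subsection{Specialization}

Let $(X_t)_{t\in T}$ be a family of stable curves over an integral $k$-variety, with smooth geometric generic fibre $X_\eta$. For $t\in T(k)$ there is a surjective specialization map $\pi_1(X_\eta)\thra\pi_1(X_t)$, by \cite[X, 2.4]{SGA}.

\begin{lem}\label{spread}
Let $\Gamma$ be a finite group. For $t$ in a dense open subset of $T$, the injection $\Hom(\pi_1(X_t),\Gamma)\ra\Hom(\pi_1(X_\eta),\Gamma)$ is bijective.
\end{lem}

\begin{proof}
The finitely many homomorphisms $\pi_1(X_\eta)\ra\Gamma$ all factor through one finite quotient $\Gamma'$. The corresponding cover of $X_\eta$ spreads out to a family of connected Galois \'etale covers over a variety dominating $T$. So $\Gamma'$ is a quotient of $\pi_1(X_t)$ for $t$ in a dense open subset. For such $t$ the first set has at least $\#\Hom(\Gamma',\Gamma)$ elements, which is the cardinality of the second.
\end{proof}

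\subsection{Non-ordinary covers of ordinary curves}

Fix a prime $\ell\neq p$.

\begin{prop}\label{family}
For every $g\geq2$ there is a family $Y_t\ra X_t$ of cyclic \'etale covers of degree $\ell$ of smooth curves, over an integral $k$-variety $T$, such that:
\begin{itemize}
\item[(i)] every $X_t$ is ordinary of genus $g$;
\item[(ii)] $Y_\eta$ is ordinary, but $Y_t$ is not ordinary for some $t\in T(k)$.
\end{itemize}
\end{prop}

\subsubsection{Admissible covers}\label{adm}
An admissible $\mu_\ell$-cover of a stable pointed curve $C$ is a nodal curve $D$ with an action of $\mu_\ell$ and quotient $C$, subject to three conditions. The nodes of $D$ are the points above the nodes of $C$. The action is free away from the nodes and the points above the markings. The stabilizer of a node acts on the two branches by inverse characters.

We use two standard facts, for which see \cite[\S\S3, 4]{ACV} and \cite[\S5]{BR}. First, these covers form a smooth proper Deligne--Mumford stack over $k$. Second, let $C$ be unpointed of genus $g$ with $r$ nodes. The universal deformation rings of $C$ and of the cover can be written
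$$k[[t_1,\dots,t_{3g-3}]]\subset k[[u_1,\dots,u_{3g-3}]],$$
where for $i\leq r$ the $i$-th node persists exactly along $t_i=0$. One has $t_i=u_i^\ell$ for the ramified nodes, and $t_i=u_i$ for all other indices.

\subsubsection{Cyclic covers of the line}
In the next lemma, an equation stands for the smooth proper curve which it defines.

\begin{lem}\label{line}
(i) If $\lambda$ is transcendental over $k$ and $a,b$ are prime to $\ell$, the curve $z^\ell=x^a\bigl(\frac{x-1}{x-\lambda}\bigr)^b$ is ordinary.

(ii) If $p\equiv1\bmod\ell$, the curve $z^\ell=(x-1)(x-\lambda)/x$ is not ordinary for some $\lambda\in k\setminus\{0,1\}$.

(iii) If $p\not\equiv1\bmod\ell$, the curve $z^\ell=x(x-1)$ is not ordinary.
\end{lem}

\begin{proof}
(i) Let $\lambda$ tend to $1$. The line with its four branch points degenerates to two lines, with coordinates $x$ and $y=(x-1)/(\lambda-1)$. Over them the limiting admissible cover is given by $z^\ell=x^a$ and $z^\ell=(y/(y-1))^b$. Its components are rational, so it is ordinary, and so is the generic fibre.

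(ii) Put $m=(p-1)/\ell$. The form $\omega=dx/(xz)$ has order $\ell-2$ above $1$ and $\lambda$, and order $0$ elsewhere, so it is regular. We have
$$\omega=z^{-p}\cdot x^{-m}(x-1)^m(x-\lambda)^m\cdot\frac{dx}{x}.$$
The exponents in the middle factor lie in $[-m,m]$, and $m<p$. So the Cartier operator kills $\omega$ as soon as the constant term of this factor vanishes. Up to sign, that term is $\sum_{j=0}^m\binom mj^2\lambda^j$. This polynomial has degree $m\geq1$. Its values at $0$ and $1$ are $1$ and $\binom{2m}m$, which are non-zero since $2m<p$. It therefore has a root in $k\setminus\{0,1\}$.

(iii) Here $\ell$ is odd and the genus is $(\ell-1)/2$. The form $dx/z^j$ has order $\ell-1-j$ above $0$ and $1$, and order $2j-\ell-1$ above $\infty$. These forms, for $j\in I=\{(\ell+1)/2,\dots,\ell-1\}$, thus give a basis of regular differentials, with distinct characters under $\mu_\ell$. The Cartier operator is $p^{-1}$-linear and commutes with $\mu_\ell$. If it were bijective, $I$ would be stable under multiplication by $p$ modulo $\ell$. But the sum of the elements of $I$ is congruent to $-(\ell^2-1)/8$, which is prime to $\ell$. This would force $p\equiv1\bmod\ell$.
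\end{proof}

\subsubsection{Proof of Proposition \ref{family}}
We first construct an admissible cover of a stable curve of genus $2$.

If $p\equiv1\bmod\ell$, take the cover of Lemma \ref{line}\,(ii). Its exponents at $1,\lambda,0,\infty$ are $1,1,-1,-1$. Identify $1$ with $0$ and $\lambda$ with $\infty$, both on the line and on the cover.

If $p\not\equiv1\bmod\ell$, take two copies of the cover of Lemma \ref{line}\,(iii), with inverse actions of $\mu_\ell$. Glue them along the three ramification points, and glue the two lines along $0,1,\infty$.

In either case, identify $g-2$ further pairs of smooth points of the base, and glue the fibres above them equivariantly. We get a connected admissible cover $Y_0\ra X_0$ of a stable curve of genus $g$. The components of $X_0$ are rational, so $X_0$ is ordinary, while $Y_0$ is not.

Let $T'$ be a connected affine \'etale neighbourhood of this point in the stack of admissible covers, with base point $0$. After shrinking $T'$, all the $X_t$ are ordinary and the bundle with fibres $H^1(Y_t,\mathcal O)$ is trivial. The determinant of the Frobenius is then a function $\phi$ on $T'$, which vanishes exactly where $Y_t$ is not ordinary. In particular $\phi(0)=0$.

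We claim that, in the notation of \S\ref{adm}, none of $u_1,\dots,u_r$ divides $\phi$. Any node of $X_0$ belongs to a set $\Sigma$ consisting of the $g-2$ unramified nodes and two ramified ones. Consider the geometric generic point of the locus $\{u_j=0,\ j\in\Sigma\}$. There the base curve is a line with $g$ pairs of points identified. These $2g$ points are generic over $k$, because the locus dominates the corresponding stratum of the deformation space of $X_0$. The normalization of the cover is branched at exactly two of the pairs, with opposite exponents within each pair. It is ordinary by Lemma \ref{line}\,(i). So $\phi$ does not lie in the ideal generated by the $u_j$, $j\in\Sigma$, which proves the claim.

In particular $\phi\neq0$, and its zero locus is a divisor through $0$. By the claim, this divisor is not contained in the locus of singular curves, whose local equation is $u_1\cdots u_r=0$. The complement $T$ of that locus in $T'$ has the required properties. \qed

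\subsection{Proof of Theorem \ref{sharp}}

By Frobenius' normal $p$-complement theorem \cite[7.4.5]{Go}, there is a $p$-subgroup $P\subset N$ whose normalizer does not act on it through a $p$-group. So there are a prime $\ell\neq p$ and a cyclic $\ell$-subgroup $C\subset N$ which normalizes $P$ and induces on it a group of automorphisms of order $\ell$. By Burnside's theorem \cite[5.1.4]{Go}, $C$ acts non-trivially on the Frattini quotient of $P$. By Maschke's theorem, this quotient has a non-trivial simple $\F_p[C/C^\ell]$-module $A$ as a quotient. Thus $N$ contains $P\rtimes C$, which is an extension of $A\rtimes C$ by a $p$-group.

Take the family of Proposition \ref{family} for this $\ell$, and put $X=X_t$, with $t$ as in (ii). By Shapiro's lemma,
$$\gamma_{Y_t}=\sum_V h^1(\pi_1(X),V),\qquad\gamma_{Y_\eta}=\sum_V h^1(\pi_1(X_\eta),V),$$
where $V$ runs over the characters of $\mu_\ell$ with values in $k^*$. The first sum is smaller than the second, and the trivial character contributes $g$ to both. So there is a non-trivial $V$ with
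$$h^1(\pi_1(X),V)<h^1(\pi_1(X_\eta),V).$$

Identify $\mu_\ell$ with $C/C^\ell$ in such a way that $V|A$. The character $\pi_1(X)\ra C/C^\ell$ defining $Y_t$ lifts to $C$, since the maximal abelian pro-$\ell$ quotient of $\pi_1(X)$ is $\Z_\ell^{2g}$. By the inequality above, some cocycle $\pi_1(X_\eta)\ra A$ does not factor through $\pi_1(X)$. Together with the lifted character, it defines a homomorphism $\pi_1(X_\eta)\ra A\rtimes C$, which we lift to $P\rtimes C$. We obtain a homomorphism $\pi_1(X_\eta)\ra N$ which does not factor through $\pi_1(X)$.

By Lemma \ref{spread}, a general member $X'$ of the family satisfies
$$\#\Hom(\pi_1(X'),N)=\#\Hom(\pi_1(X_\eta),N)>\#\Hom(\pi_1(X),N).$$
Let $n$ be the left-hand side, and let $G\subset N^n$ be the image of $\pi_1(X')$ under the product of all its homomorphisms to $N$. Then $\#\Hom(G,N)=n$, so $G$ is not a quotient of $\pi_1(X)$. \qed

\subsection{Proof of Theorem \ref{general}}

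The only simple $k[H]$-module is $k$. By Lemma \ref{delta}, condition (K) says that $d\leq\gamma$, where $d$ is the minimal number of generators of the largest $p$-group quotient $\bar G$ of $G$. This is clearly necessary, and we now assume it.

By \cite[Corollary 3.6]{AP}, the closure of every irreducible component of the $p$-rank $\gamma$ stratum contains a chain $X_0$ of elliptic curves $E_1,\dots,E_g$, with $E_j$ ordinary exactly for $j\leq\gamma$. Let $X_\eta$ be the geometric generic curve of the component. By Lemma \ref{spread}, it suffices to treat every $\alpha:\pi_1(X_\eta)\thra H$.

The group $\pi_1(X_0)$ is the free profinite product of the $\pi_1(E_j)$. The factor $\pi_1(E_j)$ is $\Z_p\times\prod_{\ell\neq p}\Z_\ell^2$ for $j\leq\gamma$, and $\prod_{\ell\neq p}\Z_\ell^2$ for $j>\gamma$. On maximal pro-$p$ quotients, specialization is a surjection between free pro-$p$ groups of rank $\gamma$, hence an isomorphism. By Proposition \ref{ppart}, $\alpha$ has a surjective lift $\bar\beta$ to $\bar G$, and $\bar\beta$ then factors through $\pi_1(X_0)$.

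For $j\leq\gamma$ let $\bar x_j\in\bar G$ be the image of $1\in\Z_p\subset\pi_1(E_j)$, and for $j>\gamma$ put $\bar x_j=1$. Suppose given lifts $x_j\in G$ of the $\bar x_j$, with $x_j$ of order prime to $p$ for $j>\gamma$. Then the restriction of $\bar\beta$ to $\pi_1(E_j)$ lifts to an epimorphism onto $\langle x_j\rangle$. So $\bar\beta$ has a lift with image $\langle x_1,\dots,x_g\rangle$. It remains to choose the $x_j$ so that they generate $G$.

By Burnside's basis theorem, $d$ of the $\bar x_j$ generate $\bar G$, and their indices are at most $\gamma$. Lift these arbitrarily. The lifts generate a subgroup of order at least $2^d$ which maps onto $\bar G$.

Now take the other indices $j$ in turn, and let $G_0$ be the subgroup generated so far. Choose $y\in G_0$ above $\bar x_j$, with $y=1$ if $j>\gamma$. If $G_0=G$, put $x_j=y$. Otherwise some element $v$ of order prime to $p$ lies outside $G_0$, because such elements generate the kernel of $G\ra\bar G$. Then put $x_j=yv$, which at least doubles the order of $G_0$. Since $2^g\geq\#G$, the process ends with $G_0=G$. \qed

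\subsection{The affine group as kernel}

\begin{prop}
Let $p\geq5$ and $N=\F_p\rtimes\F_p^*$. For every cover $Y\ra X$, the problem \eqref{E} has a strong solution if and only if {\rm (S)} holds.
\end{prop}

\begin{proof}
Condition (S) is necessary for any kernel, so assume it. The group $N$ has trivial centre and only inner automorphisms, hence $G=H\times N$. Put $m=p-1$. As $G$ is a quotient of $\Pi_g$, we have $g\geq2$, and $\dim\Hom(H,\F_\ell)<2g$ for each prime $\ell$ dividing $m$.

It suffices to find a character $\chi:\pi\ra\F_p^*$ such that $(\alpha,\chi):\pi\ra H\times\F_p^*$ is surjective and $H^1(\pi,\F_p(\chi))\neq0$. Indeed $H^1(H\times\F_p^*,\F_p(\chi))=0$, so the homomorphism to $H\times N$ defined by a non-trivial cohomology class is surjective.

Let $J$ be the Jacobian of $X$, and $\theta$ a theta divisor. Identify $\Hom(\pi,\F_p^*)$ with $J[m]$ by $\chi\mapsto L_\chi=\mathcal O_X\otimes\F_p(\chi)$. By Raynaud \cite[1.8.1 and 4.1.1]{Ra}, there is an effective divisor $\Theta$ on $J$, algebraically equivalent to $m\theta$, such that the Frobenius $H^1(X,L)\ra H^1(X,L^{\otimes p})$ is injective for $L\notin\Theta$. For non-trivial $\chi\notin\Theta$ the Frobenius is thus bijective on $H^1(X,L_\chi)$. The Artin--Schreier sequence then gives $\dim H^1(\pi,\F_p(\chi))=g-1>0$.

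For each prime $\ell$ dividing $m$, let $J_\ell\subset J[m]$ be the set of $\chi$ such that $\chi^{m/\ell}$ factors through $H$. It is a proper subgroup containing $\ell J[m]$. The pair $(\alpha,\chi)$ is surjective exactly when $\chi$ lies in no $J_\ell$. So we must find a point of $J[m]$ outside $\Theta\cup\bigcup_\ell J_\ell$.

Let $W=H^0(J,\mathcal O(\Theta))$. By Mumford's theory of theta groups \cite[\S1]{Mu}, the translations by $x\in J[m]$ lift to operators $U_x$ on $W$, which define an irreducible projective representation and hence span ${\rm End}(W)$. They satisfy $U_yU_xU_y^{-1}=e(y,x)U_x$ for a non-degenerate pairing $e$ on $J[m]$. Let $s\in W$ be an equation of $\Theta$, and let $\epsilon\in W^\vee$ be evaluation at $0$. Then $\epsilon U_x$ is evaluation at $x$, up to a non-zero scalar.

For each $\ell$ choose $y_\ell$ of order $\ell$ orthogonal to $J_\ell$. For a set $I$ of primes dividing $m$, put $y_I=\sum_{\ell\in I}y_\ell$. Consider
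$$R=\sum_I(-1)^{\#I}\,(U_{y_I}^{-1}s)\otimes(\epsilon U_{y_I})\ \in\ W\otimes W^\vee={\rm End}(W).$$
For $x\in J[m]$ we have
$${\rm tr}(U_xR)=\epsilon(U_xs)\prod_{\ell|m}\bigl(1-e(y_\ell,x)\bigr).$$
Any $x$ for which this trace is non-zero lies outside $\Theta\cup\bigcup_\ell J_\ell$. It is therefore enough to prove that $R\neq0$, and for this that the forms $\epsilon U_{y_I}$ are linearly independent.

The points $y_I$ are distinct, and there are at most $m-1$ of them because $m\geq4$. Fix one of them, say $y$. No non-zero translation preserves $\theta$, so through each of the others there is a translate of $\theta$ avoiding $y$. This uses at most $m-2$ translates. By the theorem of the square, we can complete them to a divisor in $|\Theta|$ by adding at least two further translates, subject only to a condition on the sum of the translations. For a general choice these also avoid $y$. So some element of $W$ vanishes at all the $y_I$ except $y$, which proves the independence.
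\end{proof}

\end{document}
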